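\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Si}{\mathcal{S}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Escape Rates, Entropy and Lyapunov Exponents\\ without H\"older Derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Demers, Wright and Young bounded the rate at which volume escapes through an arbitrary hole in terms of entropy and Lyapunov exponents, for diffeomorphisms with H\"older derivative. We find the optimal form of this bound when the derivative is only continuous. On surfaces it holds unchanged for every $C^1$ diffeomorphism. In any dimension it holds with an explicit correction computed from the Lyapunov exponents, and examples attain the corrected bound for every spectrum with exponents of both signs. In dimension at least three, for systems whose escape rate exists, a modulus of continuity $\omega$ for the derivative allows the correction to be dropped if and only if $\int_0 \frac{|\log\omega(r)|}{r\log^2 r}\,dr=\infty$. If the rate is not assumed to exist, H\"older continuity is necessary in dimension at least five.
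\end{abstract}

\section{Introduction}

An {\it open system} is a map $f:M\to M$ together with an open set $H\subset M$, the hole; an orbit is discarded when it first lands in $H$. Invariant measures that avoid the hole slow down the loss of volume. Near a typical orbit of such a measure, volume is expelled at a rate given by the positive Lyapunov exponents, while the entropy counts how many such orbits there are. This suggests a bound on the escape rate in which only first derivatives of $f$ appear. The known general proofs of this bound use Pesin theory, and so require more than one derivative. This paper determines what is true without that requirement.

\bigskip
\noindent{\bf Setting and questions}

\smallskip
Let $M$ be a compact Riemannian manifold without boundary, of dimension $d$ and with volume $\mu$. Let $f$ be a $C^1$ diffeomorphism of $M$ and let $H$ be any open set. Put $M^n=\bigcap_{i=0}^nf^{-i}(M\setminus H)$. For an initial distribution $m$, let
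\[
\underline\rho(m)=\liminf_{n\to\infty}\frac1n\log m(M^n),\qquad
\overline\rho(m)=\limsup_{n\to\infty}\frac1n\log m(M^n).
\]
When these agree we write $\rho(m)$, and $-\rho(m)$ is the {\it escape rate}. We consider $m=\mu_\vf=\vf\mu$ with $0\le\vf\in L^1(\mu)$.

Let $\E$ be the set of ergodic invariant probabilities on the survivor set $\Omega=\bigcap_{n\in\Z}f^n(M\setminus H)$. For $\nu\in\E$, let $\bl(\nu)=(\lambda_1\ge\dots\ge\lambda_d)$ be its Lyapunov exponents and $\lambda^+_\nu$ the sum of the positive ones. The {\it pressure} of $\nu$ is $P_\nu=h_\nu(f)-\lambda^+_\nu$. We use two classes of measures introduced in \cite{DWY}:
\begin{itemize}
\item $\G_H$ consists of the $\nu\in\E$ such that, for $\nu$-a.e.\ $x$ and every $\gamma>0$, there is $r>0$ with $\dist(f^ix,H)\ge re^{-\gamma i}$ for all $i\ge0$;
\item $\G_\vf$ consists of the $\nu\in\E$ that charge an open set on which $\vf$ is bounded away from zero.
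\end{itemize}
We ask three questions.
{\it
\begin{itemize}
\item[{\bf Q1}] Is $\underline\rho(\mu)\ge P_\nu$ for every $C^1$ diffeomorphism and every $\nu\in\G_H$?
\item[{\bf Q2}] If not, what is the best bound that the Lyapunov exponents provide?
\item[{\bf Q3}] How much continuity of $Df$ is needed to recover the bound by $P_\nu$?
\end{itemize}}

\noindent{\bf Earlier works}

\smallskip
The link between escape and pressure goes back to Bowen \cite{B} for Axiom A systems. Young \cite{Y2} proved general large deviation bounds for $C^2$ maps. The result we improve is the following.

\begin{theorem}[{\cite[Theorem A]{DWY}}]\label{thm:DWY}
If $Df$ is H\"older continuous, then $\underline\rho(\mu_\vf)\ge P_\nu$ for every $\nu\in\G_H\cap\G_\vf$.
\end{theorem}

The same paper extends this to maps with singularities, under a bound on second derivatives. It also proves the reverse inequality, and hence a variational principle, for systems with suitable Markov towers. Anosov diffeomorphisms with large holes are treated in \cite{DW}. The reverse inequality can fail even for $C^\infty$ maps \cite{BBS,DWY}, so Theorem~\ref{thm:DWY} is the half of the variational principle that needs no dynamical assumption.

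In class $C^1$, much of Pesin theory can be recovered from a dominated splitting; see \cite{ABC} for invariant manifolds, \cite{G} for horseshoes, and \cite{CCE,YZ} for entropy and volume estimates. SRB measures under a Dini condition on $Df$ are studied in \cite{DGT}. On the negative side, Pugh \cite{P} and Bonatti, Crovisier and Shinohara \cite{BCS} showed that the stable manifold theorem fails in class $C^1$. In \cite{BCS} it fails for a hyperbolic measure on a surface. The Lyapunov charts used to prove Theorem~\ref{thm:DWY} are therefore unavailable already in dimension two.

\section{Statement of Results}

The results come in two groups.
\begin{itemize}
\item[--] Sect.~2.1 gives lower bounds for general systems (Theorems A--C).
\item[--] Sect.~2.2 gives examples showing that the bounds and their regularity hypotheses are optimal (Theorems D and E).
\end{itemize}

\subsection{Lower bounds for general systems}

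\noindent{\bf I. Continuous derivative}

\smallskip
Let $\bl$ be a finite list of real numbers with largest entry $a$ and smallest entry $-b$. If $a,b>0$, define its {\it defect} by
\begin{equation}\label{eq:defect}
\delta(\bl)=\sum_i\Big(\frac{a(\lambda_i+b)}{a+b}-\max\{\lambda_i,0\}\Big).
\end{equation}
Otherwise put $\delta(\bl)=0$. Adding $\delta(\bl)$ to $\sum_i\max\{\lambda_i,0\}$ amounts to replacing the convex function $\max\{t,0\}$ by its chord over $[-b,a]$. So $\delta(\bl)\ge0$, a sublist has no larger defect, and the defect vanishes if the list takes at most two distinct values. For example, $\delta(1,0,-1)=\frac12$.

An invariant splitting $E_1\oplus\dots\oplus E_k$ over a compact set is {\it dominated} if, for some $N$, we have $\|Df^Nv\|\le\frac12\|Df^Nw\|$ for all unit vectors $v\in E_i(x)$, $w\in E_j(x)$ with $i<j$. Such a splitting is continuous, and there is a finest one, possibly with $k=1$ \cite[Appendix B]{BDV}. Take the finest one over the support of $\nu\in\E$. At most one of its bundles carries both positive and negative exponents of $\nu$. Call it $E^c$, and put $E^c=0$ if there is none. Let $\delta_\nu$ be the defect of the list of exponents in $E^c$, with $\delta_\nu=0$ if $E^c=0$. Then $\delta_\nu\le\delta(\bl(\nu))$.

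\begin{maintheorem}\label{thm:A}
For every $C^1$ diffeomorphism and every hole,
\[
\underline\rho(\mu_\vf)\ \ge\ \sup_{\nu\in\G_H\cap\G_\vf}\,(P_\nu-\delta_\nu).
\]
In particular, the conclusion of Theorem~\ref{thm:DWY} holds for every $C^1$ diffeomorphism of a surface.
\end{maintheorem}

\noindent{\it Remark.} In any dimension, $\delta_\nu=0$ if $\dim E^c\le2$. If $f$ is not a $C^1$ limit of diffeomorphisms with a homoclinic tangency, the support of each ergodic measure has a dominated splitting into a bundle with negative exponents, a bundle of dimension at most one, and a bundle with positive exponents \cite{LVY}. So the conclusion of Theorem~\ref{thm:DWY} also holds for all these diffeomorphisms.

\bigskip
\noindent{\bf II. A modulus of continuity}

\smallskip
A {\it modulus} is a continuous, increasing, concave function $\omega$ on $[0,\infty)$ with $\omega(0)=0$ and $\omega(1)=1$. We say that $f$ is $C^{1+\omega}$ if, in charts, $\|Df_x-Df_y\|\le C\omega(|x-y|)$. Put
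\[
\sigma(s)=-\log\omega(e^{-s}),\qquad s\ge0 .
\]
Then $0\le\sigma(s)\le s$ and $\sigma$ increases to infinity. We call $\omega$ H\"older if $\omega(r)=O(r^\alpha)$ at $0$ for some $\alpha>0$, that is, if $\liminf_{s\to\infty}\sigma(s)/s>0$. A weaker condition is
\begin{equation}\tag{L}
\int_1^\infty\frac{\sigma(s)}{s^2}\,ds=\infty .
\end{equation}
For instance, if $\sigma(s)=s/(\log s)^p$ for large $s$, with $p>0$, then $\omega$ is not H\"older, and (L) holds exactly when $p\le1$.

\begin{maintheorem}\label{thm:B}
Let $f$ be a $C^{1+\omega}$ diffeomorphism, where $\omega$ satisfies {\rm(L)}. Then $\overline\rho(\mu_\vf)\ge P_\nu$ for every hole and every $\nu\in\G_H\cap\G_\vf$. In particular, the conclusion of Theorem~\ref{thm:DWY} holds whenever the escape rate exists.
\end{maintheorem}

\noindent{\bf III. Singularities}

\smallskip
Let $\Si\subset M$ be closed and nonempty. Let $f:M\setminus\Si\to M$ be a $C^1$ diffeomorphism onto its image such that, for some $C,q>0$,
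\begin{equation}\label{eq:sing}
\|Df_x\|+\|(Df_x)^{-1}\|\le C\dist(x,\Si)^{-q}.
\end{equation}
Orbits that hit $\Si$ are discarded.

\begin{maintheorem}\label{thm:C}
In this setting, $\underline\rho(\mu_\vf)\ge P_\nu-\delta(\bl(\nu))$ for every $\nu\in\G_H\cap\G_\vf$ with $\log\dist(\cdot,\Si)\in L^1(\nu)$. On surfaces the bound is $P_\nu$.
\end{maintheorem}

Compare \cite[Theorem C(i)]{DWY}, which assumes a power bound on second derivatives and a power bound on the measure of neighborhoods of $\Si$.

\subsection{Optimality}

\begin{maintheorem}\label{thm:D}
Suppose $\omega$ does not satisfy {\rm(L)}. Let $d=\dim M\ge3$, and let $\bl=(\lambda_1\ge\dots\ge\lambda_d)$ be any list with $\lambda_1>0>\lambda_d$. There are a $C^{1+\omega}$ diffeomorphism of $M$, a hole with $\dist(\Omega,H)>0$, and $\nu\in\E$ with $\bl(\nu)=\bl$, such that the escape rate exists and
\[
\rho(\mu)=P_\nu-\delta(\bl).
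\]
\end{maintheorem}

Here $\G_H=\E$, so Theorem~\ref{thm:A} is an equality in these examples. No smaller function of the exponents can replace the defect.

\begin{maintheorem}\label{thm:E}
Suppose $\omega$ is not H\"older, and let $d\ge5$. There are a $C^{1+\omega}$ diffeomorphism of a compact $d$-manifold, a hole $H$, and $\nu\in\E$ whose support is at positive distance from $H$, such that $\underline\rho(\mu)<P_\nu$.
\end{maintheorem}

If $\omega$ also satisfies (L), then by Theorem~\ref{thm:B} this system has no escape rate. Together with Theorem~\ref{thm:DWY}, our results give the following necessary and sufficient conditions for each inequality to hold for all $C^{1+\omega}$ diffeomorphisms in dimension $d$, all holes, and all $\nu\in\G_H$.
\begin{center}
\begin{tabular}{c|c|c}
 & $d\le2$ & higher dimensions\\ \hline
$\underline\rho(\mu)\ge P_\nu-\delta_\nu$ & every $\omega$ & every $\omega$\\
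$\overline\rho(\mu)\ge P_\nu$ & every $\omega$ & (L), for $d\ge3$\\
$\underline\rho(\mu)\ge P_\nu$ & every $\omega$ & H\"older, for $d\ge5$
\end{tabular}
\end{center}
The last line remains open when $d\in\{3,4\}$ and $\omega$ satisfies (L) without being H\"older. We do not treat SRB initial distributions or general upper bounds for $\overline\rho$.

\section{The Common Part of the Proofs of Theorems A--C}

We follow the counting scheme of \cite{Y2,DWY}; what is new is the volume estimate. Write
\[
B(x,n,r)=\{y:\dist(f^ix,f^iy)<r\text{ for }0\le i\le n\}.
\]

\noindent{\bf I. Entropy.} We use the Brin--Katok formula \cite{BK}, which does not require continuity of the map (see \cite[Proposition 3.1]{DWY}): if $\nu$ is ergodic, then for $\nu$-a.e.\ $x$,
\begin{equation}\label{eq:BK}
\lim_{r\to0}\liminf_{n\to\infty}-\frac1n\log\nu(B(x,n,r))=h_\nu(f).
\end{equation}

\noindent{\bf II. Volume.}

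\begin{proposition}\label{prop:vol}
There is a constant $C_d$, depending only on $d$, with the following property. Let $\nu$ be ergodic and $0<\ve<1$. The inequality
\begin{equation}\label{eq:vol}
\nu\big\{x:\ \mu(B(x,n,e^{-\ve n}))\ge e^{-n(\Lambda+C_d\ve)}\big\}\ge1-\ve
\end{equation}
holds
\begin{itemize}
\item[(a)] for all large $n$, with $\Lambda=\lambda_\nu^++\delta_\nu$, in the setting of Theorem~\ref{thm:A};
\item[(b)] for infinitely many $n$, with $\Lambda=\lambda_\nu^+$, in the setting of Theorem~\ref{thm:B};
\item[(c)] for all large $n$, with $\Lambda=\lambda_\nu^++\delta(\bl(\nu))$, for $f$ and $\nu$ as in Theorem~\ref{thm:C}.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorems A--C from Proposition~\ref{prop:vol}]
Let $\nu\in\G_H\cap\G_\vf$. Choose an open set $Z$ with $\nu(Z)>0$ on which $\vf\ge c>0$. Fix $h<h_\nu(f)$ and $\ve<\nu(Z)/4$. By the definition of $\G_H$ with $\gamma=\ve/2$, and by \eqref{eq:BK}, there are $r>0$, $n_0$ and a set $Z'\subset Z$ with $\nu(Z')\ge2\ve$ such that
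\[
B(x,n,e^{-\ve n})\subset Z\cap M^n,\qquad \nu(B(x,n,r))\le e^{-nh}\qquad(x\in Z',\ n\ge n_0).
\]
Let $n$ be large and satisfy \eqref{eq:vol}. The part of $Z'$ lying in the set in \eqref{eq:vol} has measure at least $\ve$. A maximal $(n,r)$-separated subset of it has at least $\ve e^{nh}$ points, since the balls $B(x,n,r)$ about these points cover it. The balls $B(x,n,e^{-\ve n})$ about the same points are disjoint once $2e^{-\ve n}\le r$. Hence
\[
\mu_\vf(M^n)\ge c\,\ve\, e^{n(h-\Lambda-C_d\ve)} .
\]
Let $n\to\infty$ through the allowed values, and then let $\ve\to0$ and $h\to h_\nu(f)$.
\end{proof}

\section{The Volume of Dynamical Balls}

Where there is no domination, we fit a round ball into the image of the dynamical ball at an intermediate time, chosen so that the largest forward and backward expansions balance. Young used this balancing in her dimension formula for surfaces \cite{Y1}. Dominated directions are handled by the usual cones and graph transforms.

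\subsection{Sequences of nearly linear maps}

Write $\R^d=V^s\times V^c\times V^u$, and use the maximum of the three Euclidean norms. Superscripts $cs$ and $cu$ refer to products of two factors. Factors may be trivial, and conditions on a trivial space are void. Put $m(A)=\|A^{-1}\|^{-1}$.

\begin{lemma}\label{lem:linear}
There are $\kappa,c>0$, depending only on $d$, for which the following holds. Let $A_0,\dots,A_{n-1}$ be invertible linear maps preserving the three factors, with
\begin{equation}\label{eq:dom}
\|A_k^s\|\le\tfrac12m(A_k^{cu}),\qquad\|A_k^{cs}\|\le\tfrac12m(A_k^u).
\end{equation}
Let $a,b\ge0$, $Q\ge1$ and an integer $0\le j\le n$ satisfy $|bj-a(n-j)|\le\log Q$. Suppose that over any $l$ consecutive indices,
\begin{equation}\label{eq:rates}
\begin{aligned}
\textstyle\prod\|A^s_k\|&\le Qe^{-bl},&\qquad\textstyle\prod m(A_k^{cu})&\ge Q^{-1}e^{-bl},\\
\textstyle\prod\|A^{cs}_k\|&\le Qe^{al},&\textstyle\prod m(A_k^{u})&\ge Q^{-1}e^{al}.
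\end{aligned}
\end{equation}
Let $F_k$ be $C^1$ maps on $\{|v|\le2R\}$ with $F_k(0)=0$ and $\|DF_k-A_k\|\le\kappa\,m(A_k)$. Then the set of $v_0$ whose orbit $v_{k+1}=F_kv_k$ satisfies $|v_k|\le R$ for $0\le k\le n$ has Lebesgue measure at least
\[
c\,\Big(\frac{R}{8^nQ^4}\Big)^dJ^{-1},\qquad\text{where}\quad
J=e^{bj\dim V^c}\prod_{k<j}|\det A_k^c|\prod_{k<n}|\det A_k^u| .
\]
\end{lemma}

\begin{proof}
Multiply $F_k-A_k$ by a cutoff function equal to $1$ on $\{|v|\le R\}$. For $\kappa$ small, this lets us assume that $F_k$ is defined on $\R^d$ and $\|DF_k-A_k\|\le m(A_k)/10$ everywhere.

Let $V^-\times V^+$ be either $V^s\times V^{cu}$ or $V^{cs}\times V^u$, and let $\C^+=\{|v^-|\le|v^+|\}$. We denote the two resulting cones by $\C^{cu}$ and $\C^u$. From \eqref{eq:dom} and $|F_kv-F_kv'-A_k(v-v')|\le m(A_k)|v-v'|/10$ we get three facts.
\begin{itemize}
\item[(i)] If $v-v'\in\C^+$, then $F_kv-F_kv'\in\C^+$ and $|F_kv-F_kv'|\ge\frac12m(A_k^+)|v-v'|$.
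\item[(ii)] If $F_kv\notin\C^+$, then $v\notin\C^+$ and $|F_kv|\le2\|A_k^-\|\,|v|$.
\item[(iii)] $F_k$ sends the graph of a $1$-Lipschitz $C^1$ map $V^+\to V^-$ onto another such graph. The induced map of $V^+$ is a diffeomorphism with Jacobian at most $2^d|\det A_k^+|$, because its derivative is everywhere within $m(A_k^+)/10$ of $A_k^+$.
\end{itemize}

Put $r=R/(4^nQ^4)$, and consider the orbits with
\begin{equation}\label{eq:three}
|v_0^s|\le r,\qquad|v_j^c|\le re^{-bj},\qquad|v_n^u|\le r .
\end{equation}
We claim that they stay in $\{|v|\le R\}$. By (i) and (ii),
\begin{equation}\label{eq:ends}
v_k\in\C^u\ \Rightarrow\ |v_k|\le2^nQe^{-a(n-k)}r,\qquad
v_k\notin\C^{cu}\ \Rightarrow\ |v_k|\le2^nQe^{-bk}r .
\end{equation}
If $v_j\in\C^{cu}\setminus\C^u$, then $|v_j|=|v_j^c|$. So in all cases $|v_j|\le2^nQ^2e^{-bj}r$. For $k\ge j$, either \eqref{eq:ends} applies, or $v_k\notin\C^u$ and (ii) gives $|v_k|\le2^nQe^{a(n-j)}|v_j|\le R$. For $k\le j$, either \eqref{eq:ends} applies, or $v_k\in\C^{cu}$ and (i) gives $|v_k|\le2^nQe^{bj}|v_j|\le R$. This proves the claim.

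To measure the set \eqref{eq:three}, fix $v_0^s$. By (iii), $v_0^{cu}\mapsto v_j^{cu}$ is a diffeomorphism of $V^{cu}$ with Jacobian at most $2^{dj}\prod_{k<j}|\det A_k^{cu}|$. Now fix $v_j^c$ as well. The corresponding points $v_j$ form a $1$-Lipschitz graph over $V^u$. So $v_j^u\mapsto v_n^u$ is a diffeomorphism of $V^u$ with Jacobian at most $2^{d(n-j)}\prod_{j\le k<n}|\det A_k^u|$. Integrating over $|v_n^u|\le r$, then $|v_j^c|\le re^{-bj}$, then $|v_0^s|\le r$ gives the bound.
\end{proof}

We apply the lemma to blocks of $N$ iterates, where $N$ is large enough that $e^{\ve N}\ge8$. It suffices to prove \eqref{eq:vol} at times $nN$: in (a) and (c), other times are reached by rounding up and increasing $C_d$. Put
\[
x_k=f^{kN}x,\qquad\tau=e^{-\ve nN}.
\]
Given linear isomorphisms $L_k:T_{x_k}M\to\R^d$ with $\|L_k^{\pm1}\|\le\ell\le1/\tau$, let
\[
F_k=L_{k+1}\circ\exp_{x_{k+1}}^{-1}\circ f^N\circ\exp_{x_k}\circ L_k^{-1},\qquad A_k=DF_k(0),\qquad R=c_N\tau/\ell .
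\]
If the constant $c_N>0$ is small, orbits that stay in $\{|v|\le R\}$ correspond to points of $B(x,nN,\tau)$. So whenever the lemma applies with $Q=1/\tau$, we obtain
\begin{equation}\label{eq:chart}
\mu(B(x,nN,\tau))\ge c_N'\,\tau^{8d}J^{-1},
\end{equation}
with $c_N'>0$ independent of $x$ and $n$.

\subsection{Proof of Proposition~\ref{prop:vol}(a)}

Group the finest dominated splitting as $E^s\oplus E^c\oplus E^u$. If $E^c\ne0$, let $a$ and $-b$ be its extreme exponents, and put $j=\lfloor an/(a+b)\rfloor$. If $E^c=0$, let $E^s$ be the sum of the bundles with no positive exponent, and put $a=b=j=0$. In both cases the exponents are at most $-b$ on $E^s$, lie in $[-b,a]$ on $E^c$, and are at least $a$ on $E^u$.

For each nontrivial bundle $E$ among the three, consider the functions
\[
\tfrac1N\log\|Df^N|_E\|,\qquad\tfrac1N\log m(Df^N|_E),\qquad\tfrac1N\log|\det Df^N|_E| .
\]
They converge in $L^1(\nu)$ to the largest exponent, the smallest exponent, and the sum of the exponents on $E$. Let $\zeta_N$ be the sum of the absolute deviations of all these functions from their limits. Choose $L_k$ to map each bundle isometrically onto the corresponding factor. By continuity of the splitting, $\ell$ can be taken constant. Fix $N$ so large that \eqref{eq:dom} holds and $\int\zeta_N\,d\nu\le\ve^2$. By Markov's inequality, for each $n$ the set where
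\begin{equation}\label{eq:markov}
\sum_{k<n}\zeta_N(x_k)\le\ve n
\end{equation}
has measure at least $1-\ve$.

For such $x$, \eqref{eq:rates} holds with $Q=1/\tau$ and with $Na,Nb$ in place of $a,b$. For large $n$ we have $N|bj-a(n-j)|\le N(a+b)\le\log Q$. Also $\|DF_k-A_k\|\le\kappa\,m(A_k)$ on $\{|v|\le2R\}$ for large $n$, by uniform continuity of $Df^N$. Thus \eqref{eq:chart} holds. Finally, by \eqref{eq:markov} and \eqref{eq:defect},
\[
\frac1N\log J\le j\sum_{E^c}(\lambda_i+b)+n\sum_{E^u}\lambda_i+\ve n\le n(\lambda_\nu^++\delta_\nu+\ve).
\]
This proves (a). \hfill$\square$

\subsection{Proof of Proposition~\ref{prop:vol}(b)}

Condition (L) enters only through the next lemma.

\begin{lemma}\label{lem:exc}
Assume {\rm(L)}. Let $g$ preserve a probability $\nu$, and let $\psi$ be a real measurable function with $\psi\circ g\le\psi+C$. For every $\gamma>0$,
\[
\liminf_{n\to\infty}\ \nu\Big\{\max_{0\le k\le n}\psi\circ g^k>\sigma(\gamma n)\Big\}=0 .
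\]
\end{lemma}

\begin{proof}
For integers $t\ge1$ let $p_t=\nu\{t-C<\psi\le t\}$, so that $\sum p_t<\infty$. Considering the first time at which $\psi$ exceeds $t$, we get
\[
\nu\Big\{\max_{0\le k\le n}\psi\circ g^k>t\Big\}\le\nu\{\psi>t\}+np_t .
\]
Let $n_t$ be the least $n\ge1$ with $\sigma(\gamma n)\ge t$. Then $n_t\to\infty$, and by (L),
\[
\sum_t\frac1{n_t}=\sum_t\sum_{n\ge n_t}\frac1{n(n+1)}=\sum_n\frac{\lfloor\sigma(\gamma n)\rfloor}{n(n+1)}=\infty .
\]
Hence $\liminf n_tp_t=0$. Take $n=n_t$ in the first inequality.
\end{proof}

We use the Oseledets--Pesin reduction \cite[Sect.~S.2]{KM}, a linear statement that needs no H\"older assumption. For every $\ve'>0$ it gives, $\nu$-a.e., linear isomorphisms $L_x:T_xM\to\R^d$ and a measurable function $\ell_0\ge1$ with $\|L_x^{\pm1}\|\le\ell_0(x)$ and $\ell_0\circ f\le e^{\ve'}\ell_0$, such that $L_{fx}Df_xL_x^{-1}$ is block diagonal. There is one block for each distinct exponent $\lambda$, and its singular values lie in $[e^{\lambda-\ve'},e^{\lambda+\ve'}]$.

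Take $\ve'\le\ve$ smaller than a third of every gap between distinct exponents. Let $V^s$ collect the negative exponents, let $V^u$ collect the others, and put $V^c=0$. Let $L_k=L_{x_k}$ and $\ell=\max_{k\le n}\ell_0(x_k)$. For $N$ large, \eqref{eq:dom} holds, \eqref{eq:rates} holds with $a=b=j=0$ and $Q=1/\tau$, and $\log J\le nN(\lambda_\nu^++d\ve)$. Moreover, on $\{|v|\le2R\}$,
\[
\|DF_k-A_k\|\le C_N\,\ell^2\,\omega(\tau)\,m(A_k)
\]
for a constant $C_N\ge1$. We may assume $\kappa\le1$. The remaining hypothesis of Lemma~\ref{lem:linear} therefore holds if
\[
2\log\ell+\log(C_N/\kappa)\le\sigma(\ve Nn).
\]
Since $\sigma(s)\le s$, this also gives $\ell\le1/\tau$. Apply Lemma~\ref{lem:exc} with $g=f^N$ and $\psi=2\log\ell_0+\log(C_N/\kappa)$. For infinitely many $n$, the last inequality holds on a set of measure at least $1-\ve$, and there \eqref{eq:chart} applies. \hfill$\square$

\subsection{Proof of Proposition~\ref{prop:vol}(c)}

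Here only the round ball is needed. Put $a=\max\{\lambda_1,0\}$, $b=\max\{-\lambda_d,0\}$ and $j=\lfloor an/(a+b)\rfloor$, with $j=0$ if $a=0$. In all cases
\[
a(n-j)\le bj+a+b,\qquad j\sum_i(\lambda_i+b)\le n\big(\lambda_\nu^++\delta(\bl(\nu))\big).
\]
By \eqref{eq:sing}, the integrable function $\psi(x)=C(1+|\log\dist(x,\Si)|)$, with $C\ge1$ large, bounds $\log\|(Df_y)^{\pm1}\|$ whenever $\dist(x,y)\le\frac12\dist(x,\Si)$.

Define $\zeta_N$ as in Sect.~4.2 for the single bundle $TM$, and fix $N\ge2$ with $\int\zeta_N\,d\nu<\ve^2/2$. Let $\zeta_{N,r}(x)$ be the supremum of $\zeta_N(y)$ over all $y$ with
\[
\dist(f^ix,f^iy)<\min\{r,\tfrac12\dist(f^ix,\Si)\}\qquad(0\le i<N).
\]
By dominated convergence, $\int\zeta_{N,r}\,d\nu<\ve^2/2$ for some $r>0$. Since $\psi$ is integrable, $\max_{i\le n}\psi(f^ix)=o(n)$ a.e. So for large $n$, on a set of measure at least $1-\ve$, inequality \eqref{eq:markov} holds for $\zeta_{N,r}$, and $N\psi(f^ix)\le\ve n$ for $0\le i\le nN$. For such $x$ and large $n$ we also have $\tau<\min\{r,\frac12\dist(f^ix,\Si)\}$ for these $i$.

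Let $W=f^{jN}B(x,nN,\tau)$, an open set. On $W$, each map $f^{i-jN}$ with $0\le i\le nN$ has derivative of norm at most $D=e^{bjN}\tau^{-3}$. Consider a geodesic of length $\tau/(2D)$ starting at $x_j$. Any initial segment of it that lies in $W$ lies in the compact subset $f^{jN}\overline{B(x,nN,2\tau/3)}$ of $W$. So the whole geodesic lies in $W$, and $W$ contains a ball of radius $\tau/(2D)$. On $B(x,nN,\tau)$ we have $|\det Df^{jN}|\le\tau^{-1}\exp(jN\sum_i\lambda_i)$. Therefore
\[
\mu(B(x,nN,\tau))\ge c\,\tau^{4d+1}\exp\Big(-jN\sum_i(\lambda_i+b)\Big),
\]
which proves (c). \hfill$\square$

\section{Ingredients for the Examples}

Both examples have an expanding coordinate $x$, a contracting coordinate $z$, and a third coordinate $y$. The multiplier of $y$ exceeds that of $x$ on some rare but long stretches of time, and is below that of $z$ on others. We add to every coordinate a positive drift that vanishes to first order on an invariant set. If $y\ge0$, a stretch of the first kind transfers any displacement into $x$, after which it grows at the top rate. If $y\le0$, the same happens to $z$ in backward time. Essentially only the round ball of Sect.~4 survives.

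From now on $c$ and $C$ denote positive constants that may change from line to line, and $\one=(1,\dots,1)$.

\subsection{The drift}

\begin{lemma}\label{lem:drift}
Let $K\subset\R^d$ be compact and let $\Delta=\dist(\cdot,K)$. There is a compactly supported $C^{1+\omega}$ function $\phi\ge0$, of arbitrarily small $C^1$ norm, with
\[
c\,\Delta\,\omega(\Delta)\le\phi\le C\,\Delta\,\omega(\Delta)\qquad\text{on }\{\Delta\le1\}.
\]
In particular, $\phi$ and $D\phi$ vanish on $K$.
\end{lemma}

\begin{proof}
This is Whitney's construction. By mollifying indicators, choose smooth $\psi_j:\R^d\to[0,1]$ equal to $1$ on $\{2^{-j-1}\le\Delta\le2^{-j}\}$ and to $0$ outside $\{2^{-j-2}\le\Delta\le2^{-j+1}\}$, with $\|D^k\psi_j\|\le C2^{jk}$ for $k=1,2$. Let $\phi$ be a small multiple of $\sum_{j\ge0}2^{-j}\omega(2^{-j})\psi_j$. Since $\omega(t)/t$ is nonincreasing, $\phi$ has the stated size, $\|D\phi\|\le C\omega(\Delta)$, and $\|D^2\phi\|\le C\omega(\Delta)/\Delta$ off $K$. If $|p-p'|\le\Delta(p)/2$, the bound on $D^2\phi$ gives $\|D\phi(p)-D\phi(p')\|\le C\omega(|p-p'|)$. Otherwise $\Delta(p),\Delta(p')\le3|p-p'|$, and the bound on $D\phi$ gives the same conclusion.
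\end{proof}

\subsection{A subshift}

For Theorem~\ref{thm:D} the stretches come from a coding of the dyadic adding machine, in the spirit of Oxtoby's examples \cite{O}. For $i\ge1$ put
\[
B_i=\{0,1,2,4,\dots,2^{i-1}\}+2^i\Z .
\]
We will use the following property:
\begin{equation}\label{eq:porous}
\text{every interval of length $l\le2^i$ contains an open interval of length $l/8$ missing $B_i$.}
\end{equation}
Indeed, after a translation by a multiple of $2^i$, it contains an interval $[u,v]\subset[0,2^i]$ of length $l/2$. The upper half of $[u,v]$ lies in $[v/2,v]$, so it has at most one point of $B_i$ in its interior.

\begin{lemma}\label{lem:shift}
Suppose {\rm(L)} fails, and let $0<\eta<1$. There is a two-sided subshift $X$ on six symbols, each having a {\rm type} in $\Z/3\Z$, with the following properties.
\begin{itemize}
\item[(i)] There is $T(s)=o(s)$ such that, for large $s$ and each type, every word of $X$ of length $T(s)$ has a subword of length at least $3\sigma(2s)$ in which that type has frequency at least $1-\eta$.
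\item[(ii)] There is an ergodic measure $\nu_0$ on $X$ under which the types have probabilities $(q_0,q_1,q_2)$, with $q_0\ge1-\eta$. The vector of type frequencies in any word of length $n$ is within $o(1)$ of the convex hull of the cyclic shifts of $(q_0,q_1,q_2)$, uniformly as $n\to\infty$.
\item[(iii)] Each word of length $2^{i+1}$ determines a translate $B$ of $B_i$ with this property: if $\xi,\xi'\in X$ both read that word on $[0,2^{i+1})$ and $k\notin B$, then $\xi_{k-1}=\xi'_{k-1}$ if and only if $\xi_k=\xi'_k$.
\item[(iv)] $X$ has zero topological entropy.
\end{itemize}
\end{lemma}

\begin{proof}
For $l\ge0$ let $S_l=\min\{s\ge1:24\sigma(2s)\ge2^{l-1}\}$. This sequence is nondecreasing and unbounded, and
\[
\sum_l\frac{2^l}{S_l}=\int_1^\infty\sum_{l:\,S_l\le s}2^l\ \frac{ds}{s^2}\le96\int_1^\infty\frac{\sigma(2s)}{s^2}\,ds<\infty .
\]
Choose positive $\ve_l\to0$ with $\sum2^l/(\ve_lS_l)<\infty$. Let $2^{N_l}$ be the least power of $2$ above $C\max_{l'\le l}\ve_{l'}S_{l'}$, with $C$ large. Then $N_l$ is nondecreasing, and
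\[
2^{N_l}=o(S_l),\qquad\sum_l2^{l-N_l}\le\eta .
\]

For a $2$-adic integer $t$, let $\chi_l(t)=1$ if the binary digits of $t$ in positions $l,\dots,N_l-1$ all vanish, and $\chi_l(t)=0$ otherwise. The Haar measure of $\{\chi_l=1\}$ is $2^{l-N_l}$. So almost every $t$ is {\it regular}, meaning that $\sum_l\chi_l(t+k)<\infty$ for all $k\in\Z$; in particular $t\notin\Z$. For regular $t$, let $\chi(t)=\sum_l\chi_l(t)\bmod3$, and let $\iota(t)$ be the parity of the $2$-adic valuation of $t$. Code $t$ by the sequence
\[
\big(\chi(t+k),\iota(t+k)\big)_{k\in\Z},
\]
the first component being the type. Let $X$ be the closure of these sequences, and let $\nu_0$ be the image of Haar measure. Then $\nu_0$ is ergodic and $q_0\ge1-\eta$. Every finite word of $X$ comes from a regular $t$, so it suffices to check (i)--(iv) on such sequences.

\smallskip
(i) Let $l$ be least with $2^l>24\sigma(2s)$. For large $s$ we have $l\ge3$ and $S_l\le s$, so $T(s):=2^{N_l+1}=o(s)$. A window of length $T(s)$ contains an interval on which $u=t+k\bmod2^{N_l}$ runs through $[0,2^l)$. On this interval $\sum_{l'\ge l}\chi_{l'}$ equals a constant $c_0$. Restrict to $u\in[2^j,2^{j+1})$, where $j<l$. If $j<l'<l$, then $\chi_{l'}=1$ there. If $l'\le j$, then $\chi_{l'}$ vanishes there when $N_{l'}>j$, and equals $1$ with frequency $2^{l'-N_{l'}}$ otherwise. So the type is $c_0+l-1-j$ with frequency at least $1-\eta$. The choices $j=l-1,l-2,l-3$ give all three types, on intervals of length at least $2^{l-3}>3\sigma(2s)$.

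\smallskip
(ii) Fix $l$ and put $\eta_l=\sum_{l'>l}2^{l'-N_{l'}}$. Cut $\Z$ into intervals on which $t+k\bmod2^{N_l}$ runs from $0$ to $2^{N_l}-1$. On each of them $\sum_{l'\ge N_l}\chi_{l'}$ is constant. Also $\sum_{l'\le l}\chi_{l'}\bmod 3$ has exactly its Haar distribution there, which is within $\eta_l$ of $(q_0,q_1,q_2)$. The finitely many remaining $\chi_{l'}$ are periodic, and are nonzero with total frequency at most $\eta_l$. Let $n\to\infty$ and then $l\to\infty$.

\smallskip
(iii) Suppose the codes of $t$ and $t'$ agree on $[0,2^{i+1})$. If $t-t'$ had valuation $v<i$, we could pick $k$ in this window for which $t+k$ has valuation $v+1$. Then $t'+k$ would have valuation $v$, and the values of $\iota$ would differ. So the word determines $t\bmod2^i$. Let $B=\{k:t+k\bmod2^i\in B_i\}$ and let $k\notin B$.

Since $t+k\not\equiv0,1\pmod{2^i}$, the two codes have equal $\iota$-components at $k-1$ and at $k$. If $N_l\le i$, then $\chi_l$ agrees along the two orbits. If $N_l>i$, then $\chi_l(u)\ne\chi_l(u-1)$ only for $u\equiv0$ or $2^l\pmod{2^{N_l}}$. So $\chi_l$ does not change from time $k-1$ to time $k$ on either orbit. The difference of the two types is therefore the same at $k-1$ and at $k$.

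\smallskip
(iv) By (iii), a word of length $n$ is determined by its first $2^{i+1}$ symbols and its symbols at positions in $B$. So the entropy is at most $2^{-i}(i+1)\log6$ for every $i$.
\end{proof}

\section{Proofs of Theorems D and E}

\subsection{Proof of Theorem~\ref{thm:D}}

We construct a compactly supported diffeomorphism of $\R^d$, which can be placed in any ball of $M$.

We may assume $\lambda_1\ge10$ and $\lambda_d\le-10$. Indeed, suppose $f_1$ is an example for $N\bl$, supported inside a closed ball $D_0$, and that its hole is the complement of a compact set $U$ inside $D_0$. Choose $D_0$ so that a smooth diffeomorphism $\Theta$ permutes disjoint balls $D_0,\dots,D_{N-1}$ cyclically, with $\Theta^N=\mathrm{id}$ on them. Take $f=\Theta\circ f_1$ and $M\setminus H=U\cup D_1\cup\dots\cup D_{N-1}$. Then $f^N=f_1$ on $D_0$, and the exponents, entropy and escape rate are all divided by $N$.

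Put $\Sigma=\sum_i\lambda_i$ and $\Lambda=\sum_i\max\{\lambda_i,0\}+\delta(\bl)$. Denote the first, second and last coordinates of $\R^d$ by $x$, $y$ and $z$.

\bigskip
\noindent{\it 1. The multipliers}

\smallskip
Define three vectors in $\R^d$. Let $\bl^0=\bl$. Obtain $\bl^1$ by replacing the second entry of $\bl$ with $\lambda_1+3$. Obtain $\bl^2$ by replacing the second entry with $\lambda_d-3$ and raising the first so that the sum is unchanged. All three have first entry at least $\lambda_1$, last entry $\lambda_d$, and sum at least $\Sigma$.

Take $X$ from Lemma~\ref{lem:shift} with $\eta$ small. The linear system
\[
\sum_{i\in\Z/3\Z}q_i\,\mathbf{l}_{i+i'}=\bl^{i'}\qquad(i'\in\Z/3\Z)
\]
has matrix close to the identity. So it has a solution in which each $\mathbf l_i$ is within $\frac12$ of $\bl^i$ in every entry. To a symbol $\alpha$ of type $i$ assign $A_\alpha=\exp\operatorname{diag}(\mathbf l_i)$, and write $A^x_\alpha,A^y_\alpha,A^z_\alpha$ for its entries in the three named coordinates. By Lemma~\ref{lem:shift}(ii), uniformly over words of length $n$,
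\begin{equation}\label{eq:words}
\prod A^x\ge e^{n\lambda_1-o(n)},\qquad\prod A^z\le e^{n\lambda_d+o(n)},\qquad\prod\det A\ge e^{n\Sigma-o(n)} .
\end{equation}
We have $\log(A^y/A^x)\ge2$ for type $1$ and $\log(A^z/A^y)\ge2$ for type $2$. For all types these logarithms are bounded in terms of $\bl$. So if $\eta$ is small, Lemma~\ref{lem:shift}(i) shows that every word of length $T(s)$ contains subwords over which, respectively,
\begin{equation}\label{eq:stretch}
\prod(A^y/A^x)\ge e^{3\sigma(2s)}\qquad\text{and}\qquad\prod(A^z/A^y)\ge e^{3\sigma(2s)} .
\end{equation}

\medskip
\noindent{\it 2. The map}

\smallskip
In $(0,1)$ choose disjoint closed intervals $I_\alpha$ of lengths $1/A_\alpha^x$, and disjoint closed intervals $J_\alpha$ of lengths $A_\alpha^z$. Let $R_\alpha=I_\alpha\times[-1,1]^{d-2}\times[0,1]$. On $R_\alpha$ define $g(p)=A_\alpha p+b_\alpha$. Here $b_\alpha$ has only $x$- and $z$-components, chosen so that $I_\alpha$ goes onto $[0,1]$ in the $x$-coordinate and $[0,1]$ goes onto $J_\alpha$ in the $z$-coordinate. The boxes are disjoint, their images are disjoint, and orientation is preserved. By the disc theorem, $g$ extends to a smooth compactly supported diffeomorphism of $\R^d$.

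The $(x,z)$-plane contains the usual affine horseshoe of $g$. Let $\pi\xi$ be its point with itinerary $\xi$, so that $g^k\pi\xi\in R_{\xi_k}$. Put $K=\pi X$ and $\Delta=\dist(\cdot,K)$. The set $K$ lies in the interior of $\bigcup R_\alpha$, and $\Delta\ge|y|$. With $\phi$ from Lemma~\ref{lem:drift}, small in $C^1$, the map
\[
f=g+\phi\,\one
\]
is a $C^{1+\omega}$ diffeomorphism. On $K$ we have $f=g$ and $Df=Dg$. So $\nu=\pi_*\nu_0$ is ergodic, has zero entropy, and has exponents $\sum_iq_i\mathbf l_i=\bl$. In particular $P_\nu-\delta(\bl)=-\Lambda$.

\bigskip
\noindent{\it 3. Orbits leave $K$ at the extreme rates}

\begin{lemma}\label{lem:growth}
For each $0<\ve\le1$ there is $s_*(\ve)$ such that, if $0<\Delta(p)\le e^{-s_*(\ve)}$, there is an integer $L\ge1$ with
\begin{align*}
1\ge\Delta(f^Lp)&\ge e^{(\lambda_1-\ve)L}\Delta(p)&&\text{if }y(p)\ge0,\\
1\ge\Delta(f^{-L}p)&\ge e^{(|\lambda_d|-\ve)L}\Delta(p)&&\text{if }y(p)\le0 .
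\end{align*}
\end{lemma}

An orbit moving away from one orbit of $K$ might approach another. The proof shows that $X$ has too few branchings for this to happen often.

\begin{proof}
Write $\Delta(p)=e^{-s}$ with $s$ large. Constants below do not depend on $p$ or $\ve$. Let $T=T(s)$, and let $L=2^i$ be within a factor $2$ of $\sqrt{Ts}$. Then $T\to\infty$, $L/T\to\infty$ and $L/s\to0$ as $s\to\infty$. Suppose first that $y(p)\ge0$.

Put $p_k=f^kp$ and $\Delta_k=\Delta(p_k)$. Since $f$ is bi-Lipschitz and preserves $K$, the ratio $\Delta_{k+1}/\Delta_k$ is bounded above and below. Hence $e^{-2s}\le\Delta_k\le e^{-s/2}$ for $|k|\le2L$, and for these $k$,
\[
c\,\theta\Delta_k\le\phi(p_k)\le C\Delta_k,\qquad\text{where }\theta=e^{-\sigma(2s)} .
\]
For $0\le k\le L$ choose $\xi^k\in X$ with $|p_k-f^k\pi\xi^k|=\Delta_k$. For $|m|\le2L$ we have $|p_m-f^m\pi\xi^k|\le e^{-s+CL}$, so $p_m\in R_{\xi^k_m}$. Thus all the $\xi^k$ agree on $[-2L,2L]$.

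We now pull the $x$-coordinate back to time $0$. For all $k\ge0$ let $D_k=\prod_{0\le m<k}A^x_{\xi^L_m}$. For $0\le k\le L$ put
\[
\hat\Delta_k=\frac{\Delta_k}{D_k},\qquad u_k=x(p)+\sum_{0\le m<k}\frac{\phi(p_m)}{D_{m+1}},\qquad w_k=x(\pi\xi^k).
\]
Then $x(p_k)-x(f^k\pi\xi^k)=D_k(u_k-w_k)$. Consequently
\begin{equation}\label{eq:pull}
|u_k-w_k|\le\hat\Delta_k,\qquad c\,\theta\hat\Delta_k\le u_{k+1}-u_k\le C\hat\Delta_k,\qquad c\le\hat\Delta_{k+1}/\hat\Delta_k\le C .
\end{equation}

Call $m\ge0$ {\it marked} if the first inequality in \eqref{eq:stretch} holds for the itinerary over some interval $[m,m')$ with $m'<L$. The first marked time is less than $T$, consecutive ones are at most $T$ apart, and the last is at least $L-T-1$. Let $m$ be marked. Since $y(p_k)\ge0$ for $0\le k\le L$,
\[
\Delta_{m'}\ge y(p_{m'})\ge c\,\theta\Delta_m\prod_{m\le k<m'}A^y_{\xi^L_k},
\]
so $\hat\Delta_{m'}\ge c\,\theta^{-2}\hat\Delta_m$. Put $r_m=u_L-u_m$. By \eqref{eq:pull}, for $s$ large,
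\begin{equation}\label{eq:marked}
r_m\ge u_{m'+1}-u_{m'}\ge c\,\theta^{-1}\hat\Delta_m\ge10\hat\Delta_m .
\end{equation}

Suppose, for a contradiction, that $\hat\Delta_L<e^{-\ve L/2}\hat\Delta_0$. By \eqref{eq:pull} and \eqref{eq:marked}, we have $r_m\ge e^{-CT}\hat\Delta_0$ at the first marked time and $r_m\le e^{CT}\hat\Delta_L$ at the last. For consecutive marked times $m_1<m_2$,
\[
0\le r_{m_1}-r_{m_2}\le e^{CT}\hat\Delta_{m_2}\le e^{CT}r_{m_2}.
\]
So the numbers $\log r_m$, with $m$ marked, are $CT$-dense in $[\log\hat\Delta_L,\log\hat\Delta_0]$. This interval has length at least $\ve L/2$, which is much larger than $T$. After increasing $C$, the same density holds if we keep only the $m$ with $r_m\ge10\hat\Delta_L$. For these $m$,
\[
|(w_L-w_m)-r_m|\le\hat\Delta_L+\hat\Delta_m\le r_m/5 .
\]
In particular $w_m\ne w_L$, so $\xi^m$ and $\xi^L$ have a first disagreement at some index $k(m)\ge0$, necessarily beyond $2L$. The intervals $I_\alpha$ are disjoint, so $c\le D_{k(m)}|w_L-w_m|\le1$. Therefore
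\[
\log D_{k(m)}=-\log r_m+O(1).
\]
The increments of $\log D_k$ lie between $1$ and $C$. Hence the indices $k(m)$ are $CT$-dense in some interval of length $c\,\ve L$. By Lemma~\ref{lem:shift}(iii) they all lie in one translate of $B_i$. This contradicts \eqref{eq:porous} when $s$ is large, because $L/T\to\infty$.

Thus $\Delta_L\ge e^{-\ve L/2}D_L\Delta_0$. By \eqref{eq:words}, $D_L\ge e^{(\lambda_1-\ve/2)L}$ for large $s$. This proves the first assertion.

If $y(p)\le0$, write the recursion for $p_k\in R_\alpha$ as
\begin{equation}\label{eq:reverse}
-p_k=A_\alpha^{-1}(-p_{k+1})+A_\alpha^{-1}b_\alpha+\phi(p_k)A_\alpha^{-1}\one .
\end{equation}
Each entry of the last term lies between $c\,\theta\Delta_{k+1}$ and $C\Delta_{k+1}$, which is all that we used about the drift. So the same proof applies in backward time, with coordinates $(-z,-y)$ in place of $(x,y)$ and multipliers $(1/A^z,1/A^y)$ in place of $(A^x,A^y)$. It uses the intervals $J_\alpha$, the second inequalities in \eqref{eq:words} and \eqref{eq:stretch}, and the first disagreement to the left of $0$. Lemma~\ref{lem:shift}(iii) covers this case as well.
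\end{proof}

\noindent{\it 4. The escape rate}

\smallskip
Let $U=\{\Delta\le e^{-s_*(1)}\}$, with $s_*(1)$ so large that $U\subset\bigcup R_\alpha$. Let $H$ be the complement of $U$, and fix $0<\ve\le1$.

Let $p_0,\dots,p_n$ be an orbit in $U\setminus K$, and put $s_k=-\log\Delta(p_k)$. Once $y(p_k)$ is nonnegative, it is positive at all later times up to $n$. If $y(p_k)\ge0$, apply Lemma~\ref{lem:growth} repeatedly from time $k$ until time $n$ is passed. Use the parameter $\ve$ while $\Delta\le e^{-s_*(\ve)}$, and the parameter $1$ afterwards. The steps of the second kind have total length at most $s_*(\ve)$. If $y(p_k)\le0$, argue in the same way backwards. We get
\begin{equation}\label{eq:depth}
s_k\ge(\lambda_1-\ve)(n-k)-C_\ve\ \text{ if }y(p_k)\ge0,\qquad
s_k\ge(|\lambda_d|-\ve)k-C_\ve\ \text{ if }y(p_k)\le0 .
\end{equation}
In particular $\Omega=K$, so $\dist(\Omega,H)>0$.

Let $j$ be the first index with $y(p_j)\ge0$, or $j=n$ if there is none. Since $|s_{k+1}-s_k|\le C$, \eqref{eq:depth} gives
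\[
s_j\ge t_j-\ve n-C_\ve,\qquad\text{where }t_j=\max\{\lambda_1(n-j),\,|\lambda_d|j\}.
\]
By \eqref{eq:words}, there is $N$ with $\det Df^N>e^{N(\Sigma-\ve)}$ on $K$, and hence on a neighborhood of $K$. By \eqref{eq:depth}, all $p_k$ lie in that neighborhood except a bounded number at either end. So $\det Df^j(p_0)\ge C_\ve^{-1}e^{j(\Sigma-\ve)}$.

By Lemma~\ref{lem:shift}(iv), $K$ is covered by $e^{o(m)}$ sets of diameter $Ce^{-m}$, namely the images of the cylinders on $[-m,m]$. So $\mu\{\Delta\le r\}\le C_\ve r^{d-\ve}$ for $r\le1$. Changing variables by $f^j$ and summing over $j$, we find
\[
\mu(M^n)\le C_\ve\, e^{C\ve n}\sum_{j=0}^ne^{-dt_j-j\Sigma}.
\]
Write $\lambda_i=\vartheta_i\lambda_1+(1-\vartheta_i)\lambda_d$ with $\vartheta_i\in[0,1]$. By \eqref{eq:defect}, $\Lambda=\lambda_1\sum_i\vartheta_i$. For each $i$,
\[
t_j\ge\vartheta_i\lambda_1(n-j)+(1-\vartheta_i)|\lambda_d|j=\vartheta_i\lambda_1n-j\lambda_i .
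\]
Summing over $i$ gives $dt_j+j\Sigma\ge n\Lambda$. Since $\ve$ was arbitrary, $\overline\rho(\mu)\le-\Lambda$. Theorem~\ref{thm:A} gives $\underline\rho(\mu)\ge P_\nu-\delta_\nu\ge-\Lambda$. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:E}}

It suffices to treat $d=5$ and then take a product with the identity. Stretches are now available only at a sparse sequence of time scales. We produce them with a skew product of the kind introduced by Furstenberg \cite{F}.

\bigskip
\noindent{\it 1. The base}

\smallskip
Let $\T=\R/\Z$, $\eta=10^{-3}$ and $\eta_k=2^{-k}\eta$ for $k\ge1$. Choose smooth surjections $b_k:\T\to[0,1]$, each vanishing outside an arc of length $\eta_k$. Given integers $T_k\ge2$, put
\[
q_k=T_1\cdots T_{k-1},\quad\alpha=\sum_{k\ge1}\frac1{q_{k+1}},\quad\beta_k(t)=b_k(q_kt),\quad
\ell_k=\Big\lfloor\frac{\eta T_k}{\|b_k'\|_\infty}\Big\rfloor,\quad n_k=2kT_k .
\]
Modulo $1$, $q_k\alpha$ equals a number $\gamma_k\in[1/T_k,2/T_k]$. So $\beta_k(\cdot+\alpha)-\beta_k$ has $C^k$ norm at most $C_k/T_k$, where $C_k$ depends only on $b_k$ and $q_k$. Choose the $T_k$ inductively, increasing and with $T_0=1$, so that
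\[
\frac{C_k}{T_k}\le\frac{\eta_k}{T_{k-1}},\qquad\frac2{T_k}\le\eta_k,\qquad\ell_k\ge T_{k-1},\qquad\ell_k\ge3\sigma(n_k).
\]
The first three conditions hold for all large $T_k$. The last holds for arbitrarily large $T_k$, because $\sigma$ is increasing and $\liminf\sigma(s)/s=0$. Then $\alpha$ is irrational, and
\[
h(t,u)=\Big(t+\alpha,\ u+\sum_k\big(\beta_k(t+\alpha)-\beta_k(t)\big)\Big)
\]
is a $C^\infty$ diffeomorphism of $\T^2$ with $\det Dh=1$.

We claim that, for any $u_*\in\T$, every orbit segment $(t_m,u_m)_{0\le m\le2T_k}$ contains $\ell_k$ consecutive times among which $\dist(u_m,u_*)\le6\eta$ with frequency at least $1-6\eta$. Indeed, the terms with index above $k$ move $u$ by at most $2\eta$ over the segment. So, up to an error $2\eta$,
\[
u_m=\text{const}+\beta_k(t_m)+\sum_{i<k}\beta_i(t_m).
\]
In $T_k$ steps, $q_kt_m$ makes a full turn, and $\beta_k(t_m)$ changes by at most $2\eta/\ell_k$ per step. Hence $\text{const}+\beta_k(t_m)$ comes within $2\eta$ of $u_*$ at some $m\le T_k$, and stays within $4\eta$ for $\ell_k$ steps. For $i<k$ we have $1/\ell_k\le\gamma_i\le\eta_i$. So $\beta_i(t_m)\ne0$ at no more than $(\ell_k\gamma_i+2)(\eta_i/\gamma_i+1)\le6\eta_i\ell_k$ of these times. Summing over $i$ proves the claim.

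\bigskip
\noindent{\it 2. The map}

\smallskip
Choose smooth $\psi_\pm:\T\to[0,3]$ with disjoint supports, vanishing at $0$ and equal to $3$ within $6\eta$ of $\pm\frac13$. On $\R^3$, with coordinates $v=(x,y,z)$, put
\[
A(u)=\exp\operatorname{diag}\big(1+\psi_-(u),\ \psi_+(u)-\psi_-(u),\ -1\big).
\]
Then $A^x\ge e$, $A^z=e^{-1}$ and $\det A\ge1$. The functions $\log(A^y/A^x)$ and $\log(A^z/A^y)$ are at least $-7$, and equal $2$ within $6\eta$ of $\frac13$ and $-\frac13$ respectively. By the claim, every orbit segment of length $2T_k$ contains intervals over which, respectively,
\begin{equation}\label{eq:stretch2}
\prod(A^y/A^x)\ge e^{3\sigma(n_k)}\qquad\text{and}\qquad\prod(A^z/A^y)\ge e^{3\sigma(n_k)} .
\end{equation}

Cut off the vector field $(\log A(u))v$ far from the origin, and let $G_u$ be its time-one map, so that $G_u(v)=A(u)v$ for $|v|\le1$. Take $\phi$ from Lemma~\ref{lem:drift} with $K=\{0\}\subset\R^3$, and put
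\[
f(t,u,v)=\big(h(t,u),\ G_u(v)+\phi(v)\one\big).
\]
For $\phi$ small, this is a $C^{1+\omega}$ diffeomorphism of $M=\T^2\times S^3$, where $S^3=\R^3\cup\{\infty\}$, and $\det Df\ge e^{-1/10}$ on $\{|v|\le1\}$. Let $H$ be the complement of $\{|v|\le1\}$.

For a.e.\ $t$, only finitely many $\beta_k(t)$ are nonzero. The image $\nu$ of Lebesgue measure under $t\mapsto(t,\sum_k\beta_k(t),0)$ is invariant and ergodic, and $\nu\{u\ne0\}\le\eta$. Its exponents are two zeros, coming from the unipotent triangular matrices $Dh$, and the averages of the diagonal entries of $\log A$. So $P_\nu\ge-1-6\eta$.

\bigskip
\noindent{\it 3. The survivors at time $n=n_k$}

\smallskip
We claim that, for large $k$, every orbit starting in $M^n$ satisfies
\begin{equation}\label{eq:pinch}
|v_m|\le e^{-n/2+2T_k+2}\qquad\text{for some }0\le m\le n .
\end{equation}
We may assume that $|v_m|\ge e^{-n}$ for all $0\le m\le n$. Then $\phi(v_m)\ge c\,\theta|v_m|$, with $\theta=e^{-\sigma(n)}$.

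Suppose $y_{n/2}\ge0$. Take an interval $[m,m')$ with $n/2\le m<m'\le n/2+2T_k+1$ on which the first inequality in \eqref{eq:stretch2} holds. Let $D\ge1$ be the product of $A^x$ over it. The drift is positive and $y_m\ge0$, so
\[
x_{m'}\ge-D|v_m|,\qquad y_{m'}\ge c\,\theta^{-2}D|v_m| .
\]
One more step gives
\[
x_{m'+1}\ge-CD|v_m|+c\,\theta\,y_{m'}\ge(c\,\theta^{-1}-C)D|v_m|\ge|v_m|
\]
for large $k$. From then on $x$ grows by a factor at least $e$ per step. Thus $1\ge x_n\ge e^{n-m'-1}|v_m|$, which gives \eqref{eq:pinch}. If $y_{n/2}<0$, reverse time as in \eqref{eq:reverse}, and use $(-z,-y)$ and the second inequality in \eqref{eq:stretch2}.

By \eqref{eq:pinch} and the bound on $\det Df$,
\[
\mu(M^n)\le C(n+1)\,e^{n/10}\,e^{-3n/2+6T_k}.
\]
Since $T_k/n_k\to0$, we conclude that $\underline\rho(\mu)\le-\frac75<P_\nu$. \hfill$\square$

\end{document}
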